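\documentclass[11pt, letterpaper, leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Monotonicity of the orthogonal speed]{On the monotonicity of the orthogonal speed: a proof by the Schwarz--Pick lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of D. Betsakos and N. Karamanlis that every non-elliptic semigroup of holomorphic self-maps of the unit disk has strictly increasing orthogonal speed. The proof applies the Schwarz--Pick lemma once, to a difference quotient of the Koenigs function. It also shows that, in the half-plane model, the Euclidean distance of an orbit from its starting point is strictly increasing even after division by $\sqrt t$.
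\end{abstract}

\maketitle

\section{Introduction}

By a \emph{semigroup} in the unit disk $\D$ we mean a family of holomorphic maps $\phi_t:\D\to\D$, $t\geq 0$, such that\\
(a) $\phi_0(z)=z$ for $z\in\D$;\\
(b) $\phi_t\circ\phi_s=\phi_{t+s}$ for $s,t\geq 0$;\\
(c) each \emph{orbit} $t\mapsto\phi_t(z)$ is continuous.\\
The semigroup is \emph{non-elliptic} if none of the maps $\phi_t$, $t>0$, fixes a point of $\D$. We take for granted two basic facts about such semigroups; see \cite[Chapters 8 and 9]{BCD}. First, as $t\to+\infty$, all orbits tend to the same point $\tau\in\partial\D$, the \emph{Denjoy--Wolff point}. Second, there is a univalent map $h:\D\to\C$, the \emph{Koenigs function}, such that
\begin{equation}\label{koenigs}
h(\phi_t(z))=h(z)+t,\qquad z\in\D,\ t\geq 0.
\end{equation}

\medskip

Let $\rho_\D$ be the hyperbolic distance in $\D$. Given $z\in\D$, let $\gamma$ be the hyperbolic geodesic through $z$ with an endpoint at $\tau$, and write $\pi_\gamma(\zeta)$ for the point of $\gamma$ hyperbolically nearest to $\zeta\in\D$. Following Bracci \cite{Bra}, we measure the progress of the orbit of $z$ towards $\tau$ by
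\[
v^z(t)=\rho_\D\bigl(z,\pi_\gamma(\phi_t(z))\bigr),\qquad t\geq 0.
\]
For $z=0$, this function is called the \emph{orthogonal speed} and is denoted by $v^o$.

Bracci \cite[Question 4]{Bra} asked whether enlarging the domain $h(\D)$ can only decrease the orthogonal speed, up to an additive constant. Bracci, Cordella, and Kourou \cite{BCK} showed that this is so when the orthogonal speed for the larger domain is eventually non-decreasing, and they asked whether that hypothesis can ever fail. Betsakos and Karamanlis settled both questions with the following result \cite[Theorem 1.1 and the remarks after it]{BK}.

\begin{theorem}[Betsakos--Karamanlis]\label{Th1}
For every non-elliptic semigroup in $\D$ and every $z\in\D$, the function $v^z$ is strictly increasing on $[0,+\infty)$. In particular, so is $v^o$.
\end{theorem}

The proof in \cite{BK} is a case analysis in the domain $h(\D)$. It rests on the strong Markov property of harmonic measure, a polarization theorem of Solynin, Hopf's lemma, and an earlier theorem of Betsakos on the geodesics of $h(\D)$. We know of no other proof, and this is the one cited in the recent account of the subject in \cite[Section 1]{KZ}. Christodoulou and Zarvalis \cite{CZ} have obtained a discrete counterpart, which gives eventual monotonicity for the iterates of a hyperbolic self-map.

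\medskip

We will prove Theorem \ref{Th1} using only \eqref{koenigs}, Julia's lemma, and the Schwarz--Pick lemma. The main step is the following statement.

\begin{theorem}\label{Th2}
Let $(\phi_t)$ be a non-elliptic semigroup in $\D$ with Denjoy--Wolff point $\tau$, and let $z\in\D$. Then
\[
t\mapsto\frac{1}{\sqrt t}\left|\frac{\phi_t(z)-z}{\phi_t(z)-\tau}\right|
\]
is strictly increasing on $(0,+\infty)$.
\end{theorem}

Section 2 contains only known material. The description of these flows in a half-plane by functions of non-negative real part goes back to Wolff \cite{Wol2} and to Berkson and Porta \cite{BP}. The passage from the derivative to the difference quotient in Lemma \ref{L} is the classical proof of the Noshiro--Warschawski--Wolff univalence criterion (see \cite{Wol1}). The half-plane formula for the orthogonal speed is used in \cite{Bra}. Our contribution, in Section 3, is to apply the Schwarz--Pick lemma to that difference quotient at two points of one orbit. Theorem \ref{Th1} is deduced in Section 4.

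\section{Preliminaries}

\subsection{Hyperbolic distance in the half-plane}
Let $\Ha=\{w:\Re w>0\}$. As in \cite{BK}, the hyperbolic metric of $\D$ is $|dz|/(1-|z|^2)$. Thus $\tanh\rho_\Ha(w,\zeta)=|w-\zeta|/|w+\overline\zeta|$, or equivalently,
\begin{equation}\label{dist}
\sinh^2\rho_\Ha(w,\zeta)=\frac{|w-\zeta|^2}{4\Re w\,\Re\zeta},\qquad w,\zeta\in\Ha.
\end{equation}
The Schwarz--Pick lemma says that holomorphic self-maps of $\Ha$ do not increase $\rho_\Ha$. So, if $q$ is holomorphic in $\Ha$ and $\Re q\geq 0$, then
\begin{equation}\label{SP}
|q(w)-q(\zeta)|^2\leq\frac{\Re q(w)}{\Re w}\,\frac{\Re q(\zeta)}{\Re\zeta}\,|w-\zeta|^2,\qquad w,\zeta\in\Ha.
\end{equation}
(If $\Re q$ has a zero, then $q$ is constant and both sides vanish.)

\subsection{The semigroup in the half-plane}\label{model}
From now on, $(\phi_t)$ is a non-elliptic semigroup and $z\in\D$ is fixed. Let $C$ be the M\"obius map of $\D$ onto $\Ha$ with $C(z)=1$ and $C(\tau)=\infty$. Put
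\[
\psi_t=C\circ\phi_t\circ C^{-1},\qquad H=h\circ C^{-1}-h(z),\qquad w_t=\psi_t(1).
\]
Then $H$ is univalent in $\Ha$, $H(1)=0$, and \eqref{koenigs} gives
\begin{equation}\label{abel}
\psi_t(w)=H^{-1}(H(w)+t),\qquad H(w_t)=t.
\end{equation}
Julia's lemma, in Wolff's form, says that each $\phi_t$ maps every horodisk at $\tau$ into itself (see \cite[Chapter 1]{BCD}). In $\Ha$ this reads $\Re\psi_t(w)\geq\Re w$. Since $w_t=\psi_{t-s}(w_s)$, we have in particular
\begin{equation}\label{julia}
1\leq\Re w_s\leq\Re w_t,\qquad 0\leq s\leq t.
\end{equation}

\begin{lemma}\label{L}
The function $q(w)=H(w)/(w-1)$, with $q(1)=H'(1)$, is holomorphic in $\Ha$ and satisfies $\Re q\geq 0$.
\end{lemma}

\begin{proof}
The singularity at $1$ is removable because $H(1)=0$. By \eqref{abel} and Julia's lemma,
\[
\Re\frac{1}{H'(w)}=\lim_{t\to0^+}\frac{\Re\psi_t(w)-\Re w}{t}\geq 0,\qquad w\in\Ha.
\]
Hence $\Re H'\geq 0$. As $\Ha$ is convex, $q(w)=\int_0^1H'(1+r(w-1))\,dr$, and so $\Re q\geq 0$.
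\end{proof}

\section{Orbits move away from their starting points}

The function $C(\zeta)-1$ is a non-zero constant multiple of $(\zeta-z)/(\zeta-\tau)$. Theorem \ref{Th2} therefore takes the following form in the notation of Subsection \ref{model}.

\begin{theorem}\label{T2}
If $0<s<t$, then
\[
\frac{|w_s-1|^2}{s}<\frac{|w_t-1|^2}{t}.
\]
\end{theorem}

\begin{proof}
Set $a=w_s-1$ and $b=w_t-1$. By \eqref{abel}, the numbers $0,a,b$ are distinct, and the function $q$ of Lemma \ref{L} satisfies
\[
q(w_s)=\frac sa,\qquad q(w_t)=\frac tb.
\]
Apply \eqref{SP} at the points $w_s,w_t$ and multiply by $|ab|^2$. This gives
\[
|sb-ta|^2\leq\frac{s\Re a}{1+\Re a}\cdot\frac{t\Re b}{1+\Re b}\,|a-b|^2<st\,|a-b|^2,
\]
where the strict inequality holds because $a\neq b$ and, by \eqref{julia}, $\Re a,\Re b\geq 0$. When the two outer expressions are expanded, the terms $-2st\Re(a\overline b)$ cancel, leaving
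\[
t(t-s)|a|^2<s(t-s)|b|^2.
\]
Division by $st(t-s)$ finishes the proof.
\end{proof}

\section{The orthogonal speed increases strictly}

It remains to express $v^z$ in terms of $w_t$. The next statement contains Theorem~\ref{Th1}.

\begin{theorem}\label{T1}
We have $v^z(t)=\frac12\log|w_t|$, and this function is strictly increasing on $[0,+\infty)$.
\end{theorem}

\begin{proof}
The hyperbolic isometry $C$ carries $z$ to $1$, $\phi_t(z)$ to $w_t$, and $\gamma$ to $(0,+\infty)$. By \eqref{dist}, for $x>0$,
\[
\sinh^2\rho_\Ha(w_t,x)=\frac{1}{4\Re w_t}\left(x+\frac{|w_t|^2}{x}\right)-\frac12,
\]
which is smallest exactly when $x=|w_t|$. Since $|w_t|\geq 1$ by \eqref{julia}, we get $v^z(t)=\rho_\Ha(1,|w_t|)=\frac12\log|w_t|$. Now write
\[
|w_t|^2=|w_t-1|^2+(2\Re w_t-1).
\]
The first summand vanishes only at $t=0$, so by Theorem \ref{T2} it is strictly increasing on $[0,+\infty)$. The second is non-decreasing by \eqref{julia}. Hence $|w_t|$ is strictly increasing on $[0,+\infty)$, and so is $v^z$.
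\end{proof}

We close with two remarks on the factor $\sqrt t$ in Theorem \ref{Th2}. For $t\geq 1$ it gives $|w_t|\geq|w_t-1|\geq|w_1-1|\sqrt t$. This recovers the known fact that $v^o(t)-\frac14\log t$ is bounded below (see \cite{Bra}). Also, $\sqrt t$ cannot be replaced by $t^\alpha$ with $\alpha>\frac12$. Indeed, for the semigroup $\psi_t(w)=\sqrt{w^2+t}$ in $\Ha$, the positive function $|w_t-1|/t^\alpha$ then tends to $0$ as $t\to+\infty$.

\end{document}
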